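\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\jn}{J^{\rm neum}}
\newcommand{\cj}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Uphill diffusion and Fick's law with phase separation]{Boundary driven Kawasaki process with Kac interaction below the critical temperature: uphill diffusion and the stationary Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invariant measure of a one dimensional lattice gas with Kawasaki dynamics and attractive Kac interaction, placed between two density reservoirs. Its macroscopic limit was known only at high temperature. We prove two results in the regime of phase separation. First, steady uphill diffusion occurs. The conductance changes sign exactly at the temperature where the isolated system starts to segregate, and in an interval below it the stationary current can flow from the reservoir with the lower density to the one with the higher density. Near the threshold we determine all symmetric reservoirs for which it does. Second, in the Lebowitz--Penrose limit the invariant measure concentrates on the solution of the stationary Stefan problem, and the current obeys Fick's law. This holds at every temperature, under an explicit condition on the reservoirs. The condition is void at and above the critical temperature, and any two nonzero reservoir fields satisfy it at low enough temperature.
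\end{abstract}

\maketitle

\section{Introduction}

A diffusive system in contact with two particle reservoirs reaches a steady state that carries a current. In the absence of phase transitions this state is described by Fick's law, which has been proved for large classes of stochastic lattice gases \cite{ELS,FLM}. When the underlying equilibrium model has two phases, there are two predictions. If the reservoirs impose different stable phases, the profile should solve a stationary Stefan problem, with an interface at which the density jumps across the coexistence interval. If the reservoir densities lie inside that interval, the current may go \emph{uphill}, from the lower density to the higher one. This paper proves results of both kinds for the invariant measure of a particle system.

The system was introduced for this purpose by Mourragui and Orlandi \cite{MO}. Particles hop on $\{-N,\dots,N\}$ with exclusion and attract each other through a Kac potential of range $\ve N$, at inverse temperature $\beta$. At the two end sites they are created and removed so as to keep the densities at $\rho_-$ and $\rho_+$. We normalize the mean field critical point to be $\beta=1$. In \cite{MO} the empirical density is shown to follow a nonlocal parabolic equation as $N\to\infty$, and the dynamical large deviations are derived. The limit of the invariant measure is identified there only for $\beta<\beta_0$, where $\beta_0$ is below the critical value and tends to zero with $\ve$. The law of large numbers for the stationary current in \cite{M} has the same restriction.

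Our first result, Theorem \ref{th-up}, concerns a fixed range $\ve$, as in \cite{MO}. Let $\beta_1$ be the inverse temperature at which the isolated system at half filling starts to segregate. For $\beta\le\beta_1$ the current is downhill for all reservoirs. For $\beta$ in an explicit interval $(\beta_1,\beta_2)$ it is uphill for all reservoirs close to half filling. Just above $\beta_1$, symmetric reservoirs produce an uphill current if and only if their densities lie between the two end values of the segregated equilibrium profile.

Our second result, Theorem \ref{th-fick}, concerns the limit $N\to\infty$ followed by $\ve\to0$. The invariant measure concentrates on the solution of the stationary Stefan problem, and the current is given by Fick's law. For $\beta\le1$ the reservoirs are arbitrary. For $\beta>1$ they must be stable and at an explicit distance from coexistence.

The closest earlier work concerns the nonlocal equation, which goes back to Giacomin and Lebowitz \cite{GL1,GL2}. De Masi, Presutti and Tsagkarogiannis \cite{DPT} constructed time independent solutions that converge to Stefan profiles. Boccagna \cite{B1,B2} constructed further solutions, including one with uphill current. These constructions do not tell which solution, if any, describes the particle system. Steady uphill diffusion caused by a phase transition was discovered numerically by Colangeli, De Masi and Presutti \cite{CDP1,CDP2} in a closely related Kac model, and then observed in the Ising model \cite{CGGV}. To our knowledge it has not been proved for the invariant measure of any particle system. The rigorous examples in \cite{DMP,FGHNR} rely on an external field or on two types of particles. De Masi, Olla and Presutti \cite{DOP} obtained a Stefan profile in Ginzburg--Landau type models whose invariant measure is explicit.

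The difficulty is that the limit equation has no comparison principle. It is not a gradient flow either, because the reservoirs fix the density and not the chemical potential. Thus limit points of the invariant measure might be carried by time dependent solutions, by metastable phases or by fine oscillations. We work directly with stationary \emph{random} solutions and with the balance laws they satisfy. Uphill diffusion comes from the entropy balance and a spectral computation. Fick's law requires three further steps.
\begin{itemize}
\item A modified free energy, whose gradient is constant at each reservoir, bounds the dissipation uniformly in $\ve$.
\item A first integral shows that nonconstant equilibria on the line stay inside the coexistence interval. This is a nonlocal counterpart of Modica's estimate \cite{Mod} and of the localization of oscillations that Bellettini, Bertini, Mariani and Novaga \cite{BBMN} proved for the Cahn--Hilliard equation.
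\item A comparison of two balance laws shows that the stable phases use up all the available dissipation. This excludes metastable and oscillating regions carrying a current. It replaces the assumption of well prepared data made in \cite{BBMN}.
\end{itemize}

Section \ref{sec2} defines the model, states the theorems and says what they leave open. Section \ref{sec3} contains the basic estimates. Uphill diffusion is proved in Section \ref{sec4} and Fick's law in Section \ref{sec5}. The Appendix records the regularity of the limit equation.

\section{Notation and Results}\label{sec2}

Let $\Lambda=(-1,1)$ and $\Lambda_N=\{-N,\dots,N\}$. Configurations are $\eta\in\{0,1\}^{\Lambda_N}$, and $\sigma(x)=2\eta(x)-1$ is the spin at $x$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Lambda)$. Integrals without a domain are over $\Lambda$, unless the context is the whole line. A prime denotes the derivative in space.

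\subsection{The interaction}
Fix a smooth even probability density $J$ on $\R$ which vanishes outside $[-1,1]$ and is nonincreasing on $[0,\infty)$. For $\ve\in(0,1]$ let $J_\ve(u)=\ve^{-1}J(u/\ve)$ and
\begin{gather*}
\jn(u,v)=J_\ve(u-v)+J_\ve(u+v-2)+J_\ve(u+v+2),\\
H_N(\eta)=-\frac2N\sum_{x,y\in\Lambda_N}\jn\Big(\frac xN,\frac yN\Big)\eta(x)\eta(y).
\end{gather*}
A magnetization profile $m$ on $\Lambda$ is always extended to $\R$ by even reflections at $\pm1$. Then $\jn\star m:=\int\jn(\cdot,v)m(v)\,dv$ equals $J_\ve*m$.

\subsection{The dynamics}
Fix $\beta\ge0$ and $\rho_\pm\in(0,1)$, and put $m_\pm=2\rho_\pm-1$. The occupation numbers at $x$ and $x+1$ are exchanged at rate
\[
C_N(x;\eta)=\exp\big\{-\tfrac\beta2[H_N(\eta^{x,x+1})-H_N(\eta)]\big\},
\]
where $\eta^{x,x+1}$ is the configuration after the exchange. At $\pm N$ a particle is created at rate $\rho_\pm$ if the site is empty, and removed at rate $1-\rho_\pm$ if it is occupied. This is the process of \cite{MO} with kernel $J_\ve$, each bond being counted once. The inverse temperature of \cite{MO} is $4\beta$.

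Let $\mu_{N,\ve}$ be the unique invariant measure. The empirical magnetization $\pi^N$ is the function equal to $\sigma(x)$ on the interval of length $1/N$ centered at $x/N$. The rescaled stationary current
\begin{equation}\label{cur}
\cj_{N,\ve}=N\,E^{\mu_{N,\ve}}\big[C_N(x;\eta)\,(\sigma(x)-\sigma(x+1))\big]
\end{equation}
does not depend on $x$. It is $2N$ times the mean net number of particles crossing a bond from left to right per unit time. It is \emph{uphill} if it has the sign of $\rho_+-\rho_-$. The hydrodynamic equation of \cite{MO} reads
\begin{equation}\label{pde}
\partial_tm=\big(m'-\beta(1-m^2)(\jn\star m)'\big)',\qquad m_t(\pm1)=m_\pm .
\end{equation}

\subsection{Thermodynamic quantities}
Let $s(m)=\int_0^m\artanh r\,dr$ and $W(m)=s(m)-\beta m^2/2$. Let $m_\beta$ be the largest solution of $m=\tanh\beta m$, so that $m_\beta>0$ if and only if $\beta>1$. The coexistence interval is $[-m_\beta,m_\beta]$, see \cite{LP}. Set
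\[
\psi_\pm=\artanh m_\pm,\qquad h_\pm=W'(m_\pm),\qquad
\Phi(m)=\int_0^m\big[1-\beta(1-r^2)\big]\one_{\{|r|>m_\beta\}}\,dr .
\]
The function $\Phi$ vanishes on the coexistence interval and is strictly increasing outside it, where $\Phi'=(1-m^2)W''$ is the diffusion coefficient.

Define $K$ on $L^2(\Lambda)$ by $Kv=J_\ve*v$, where $v$ is now extended by \emph{odd} reflections. Then $(\jn\star m)'=Km'$. The eigenfunctions of $K$ are $e_k(u)=\sin(k\pi(u+1)/2)$, $k\ge1$, with eigenvalues
\[
\lambda_k=\int_\R J(z)\cos(k\vartheta z)\,dz=2\int_0^1|J'(r)|\,\frac{\sin k\vartheta r}{k\vartheta}\,dr,\qquad\vartheta=\frac{\pi\ve}2 .
\]
Since $|\sin kx|<k\sin x$ for $0<x\le\pi/2$ and $k\ge2$, we have $|\lambda_k|<\lambda_1<1$ for $k\ge2$. Put
\[
\beta_1=\frac1{\lambda_1},\qquad
\frac1{\beta_2}=\sup\Big\{\langle v,Kv\rangle:\ \|v\|=1,\ \int v=0\Big\}.
\]
As $K$ is compact and $\int e_1\ne0$, we have $1<\beta_1<\beta_2\le\infty$. On functions of mean zero, $\jn$ has the same eigenvalues $\lambda_k$. Hence $m=0$ minimizes the free energy $\int s(m)-\frac\beta2\langle m,\jn\star m\rangle$ under the constraint $\int m=0$ exactly when $\beta\le\beta_1$. Whenever $I-\beta K$ is invertible, let
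\[
R(\beta)=\langle 1,(I-\beta K)^{-1}1\rangle=\frac{16}{\pi^2}\sum_{k\text{ odd}}\frac1{k^2(1-\beta\lambda_k)} .
\]

\subsection{Results}

\begin{theorem}[Uphill diffusion]\label{th-up}
Fix $\ve\in(0,1]$.

{\rm(a)} If $\beta\le\beta_1$ and $\rho_-<\rho_+$, then $\limsup_N\cj_{N,\ve}<0$.

{\rm(b)} Let $\beta_1<\beta<\beta_2$. Then $R(\beta)<0$, and there are $a_0,C>0$ such that the following holds if $a:=\max|m_\pm|\le a_0$. Equation \eqref{pde} has a unique time independent solution, $\pi^N$ converges weakly to it in $\mu_{N,\ve}$-probability, and $\cj_{N,\ve}$ has a limit $\bar\jmath$ with
\[
\Big|\bar\jmath-\frac{m_+-m_-}{|R(\beta)|}\Big|\le Ca^2|m_+-m_-| .
\]
In particular, if $a$ is small and $\rho_-<\rho_+$, then $\bar\jmath>0$: the current is uphill.

{\rm(c)} There is $\beta'\in(\beta_1,\beta_2)$ such that for $\beta_1<\beta<\beta'$ the equilibrium equation $m=\tanh(\beta\jn\star m)$ has exactly one odd solution $m^*$ with $m^*(1)>0$, and for all $m_+=-m_-\in(0,1)$,
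\[
\begin{cases}
\lim_N\cj_{N,\ve}>0&\text{if }m_+<m^*(1),\\
\lim_N\cj_{N,\ve}=0&\text{if }m_+=m^*(1),\\
\limsup_N\cj_{N,\ve}<0&\text{if }m_+>m^*(1).
\end{cases}
\]
\end{theorem}

The interval in (b) can be wide. For $\ve=1$ and $J$ tending in $L^1$ to the uniform density on $[-1,1]$, it tends to $(\pi/2,2\pi)$; see Remark \ref{unif}.

To state the second result, let $\bar U$ be the affine function with $\bar U(\pm1)=\Phi(m_\pm)$. If $\beta\le1$ or $|m_\pm|>m_\beta$, the relation $\Phi(\bar m)=\bar U$ determines $\bar m(u)$ for all $u$ except at most one. This $\bar m$ solves the stationary Stefan problem
\[
\Phi(\bar m)''=0,\qquad \bar m(\pm1)=m_\pm .
\]
If $\beta>1$ and $m_-<-m_\beta<m_\beta<m_+$, it jumps from $-m_\beta$ to $m_\beta$ at the zero of $\bar U$.

\begin{theorem}[Stefan problem and Fick's law]\label{th-fick}
There is a constant $C_J>0$, depending only on $J$, with the following property. Assume that
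\begin{equation}\label{cond}
\beta\le1,\qquad\text{or}\qquad\beta>1\ \text{ and }\ |\psi_\pm|\ge\beta+3\log\beta+C_J .
\end{equation}
Then for every continuous $G$ on $[-1,1]$ and every $\delta>0$,
\begin{gather*}
\lim_{\ve\to0}\limsup_{N\to\infty}\ \mu_{N,\ve}\big[\,|\langle\pi^N-\bar m,G\rangle|\ge\delta\,\big]=0,\\
\lim_{\ve\to0}\limsup_{N\to\infty}\ \Big|\cj_{N,\ve}+\frac{\Phi(m_+)-\Phi(m_-)}2\Big|=0 .
\end{gather*}
\end{theorem}

A reservoir is stable when $|\psi_\pm|>\beta m_\beta$, and $\beta m_\beta=\beta-o(1)$ as $\beta\to\infty$. So \eqref{cond} is sharp to leading order at low temperature. In particular, stable reservoirs with fixed nonzero magnetic fields $h_\pm/\beta$ satisfy it for all large $\beta$.

\begin{remark}
Two cases remain open. For stable reservoirs violating \eqref{cond}, we obtain the conclusion of Theorem \ref{th-fick} only under an a priori bound on the dissipation (Theorem \ref{th-cond}). Also, the interval $(\beta_1,\beta_2)$ shrinks to the critical point as $\ve\to0$. We do not prove uphill diffusion for metastable reservoirs at fixed $\beta>1$ as $\ve\to0$.
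\end{remark}

\section{Basic estimates}\label{sec3}

A \emph{profile} is a function $m\in C^2([-1,1])$ with $|m|<1$ and $m(\pm1)=m_\pm$. To a profile we attach
\begin{gather*}
\psi=\artanh m,\qquad\chi=1-m^2,\qquad V=J_\ve*m,\qquad h=\psi-\beta V,\\
j=-\chi h',\qquad d=\chi h'^2,\qquad D=\int d .
\end{gather*}
Thus $h$ is the chemical potential, $j$ the current and $D$ the dissipation, and \eqref{pde} reads $\partial_tm=-j'$. We shall use
\begin{equation}\label{elem}
m'=-j+\beta\chi V',\qquad j^2\le d,\qquad e^{-2|\psi|}\le\chi\le4e^{-2|\psi|}.
\end{equation}

\subsection{Steady laws}
A \emph{steady law} $P$ is the one time marginal of a stationary process $(m_t)_{t\ge0}$ whose paths are weak solutions of \eqref{pde} with values in $[-1,1]$. We write $\E$ for the expectation. By Lemma \ref{reg} the paths are classical solutions, and $P$ is carried by a compact set of profiles. Since $\E m_t$ does not depend on $t$, the mean current $\bar\jmath=\bar\jmath(P)=\E j(u)$ does not depend on $u$.

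Let $\Psi$ be a bounded functional such that $\frac d{dt}\Psi(m_t)=\langle\xi,\partial_tm_t\rangle$ along solutions. Assume that its gradient $\xi=\xi[m]$ is bounded in $H^1$ on the support of $P$ and has boundary values $\xi_\pm$ independent of $m$. Stationarity and an integration by parts give the \emph{balance law}
\begin{equation}\label{bal}
\E\int j\,\xi'=\bar\jmath\,(\xi_+-\xi_-).
\end{equation}

\begin{proposition}\label{red}
Fix $\ve$. Every sequence $N\to\infty$ has a subsequence along which the law of $\pi^N$ under $\mu_{N,\ve}$ converges to a steady law $P$, and $\cj_{N,\ve}\to\bar\jmath(P)$.
\end{proposition}

\begin{proof}
Speed up time by $N^2$. We use three results of \cite{MO}, valid for all $\beta$ and all initial laws.
\begin{itemize}
\item[(i)] (Theorem 2.1.) On each $[0,T]$ the laws of $(\pi^N_t)$ are tight, and their limit points are concentrated on weak solutions of \eqref{pde}.
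\item[(ii)] (Lemma 3.2.) Uniformly in $x$ and $\eta$,
\[
C_N(x;\eta)=1+\tfrac{\beta}{2N}(\sigma(x)-\sigma(x+1))(\jn\star\pi^N)'(x/N)+O(N^{-2}).
\]
\item[(iii)] (Proposition 3.6.) In space--time averages against a continuous test function, $\sigma(x)\sigma(x+1)$ may be replaced by the square of the mean spin in a box of size $\delta N$ around $x$. The error tends to zero in probability as $N\to\infty$ and then $\delta\to0$.
\end{itemize}
Start from $\mu_{N,\ve}$. By (i), a subsequence converges to a process of weak solutions on $[0,\infty)$. Its paths are weakly continuous, so it is stationary. Let $P$ be its marginal.

Take $\varphi\in C_c^\infty(\Lambda)$ with $\int\varphi=1$. Average \eqref{cur} with weights $\varphi(x/N)/N$ and over $t\in[0,1]$. By (ii), $\cj_{N,\ve}$ is, up to $o(1)$, the expectation of
\[
\int_0^1\Big\{\langle\pi^N_t,\varphi'\rangle+\frac\beta N\sum_x\varphi(\tfrac xN)\big[1-\sigma_t(x)\sigma_t(x+1)\big](\jn\star\pi_t^N)'(\tfrac xN)\Big\}dt .
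\]
The functions $(\jn\star\pi^N_t)'$ lie in a compact subset of $C([-1,1])$, and the limit paths are continuous. With high probability these functions are therefore uniformly close to a path that is constant on the intervals of a fixed partition and takes values in a fixed finite set. So (iii) applies, and $\cj_{N,\ve}\to\E\int(m\varphi'+\beta\varphi\chi V')=\E\int\varphi j=\bar\jmath(P)$.
\end{proof}

It remains to study steady laws. The choice $\Psi=\int s(m)$ in \eqref{bal} gives the entropy balance
\begin{equation}\label{ent}
\bar\jmath\,(\psi_+-\psi_-)=-\E\,Q,\qquad
Q:=\int\chi h'\psi'=\langle m',(I-\beta K)m'\rangle+\int\frac{m^2m'^2}{\chi}.
\end{equation}

\subsection{Dissipation estimate}
The next lemma controls the Kac force in regions that are very dilute or very dense.

\begin{lemma}\label{coer}
Let $\beta\ge1$, $A_0=\frac12\log(8\beta)$ and $A_1=A_0+\beta+2$. There is $C=C(J)$ such that, for every $\ve$ and every profile,
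\[
\int_{\{|\psi|\ge A_1\}}V'^2\le Ce^{2A_1}D .
\]
\end{lemma}

\begin{proof}
Both sides scale in the same way, so we use the variable $x=u/\ve$, in which the kernel is $J$. We work on the line with the reflected profile. Fix $x$ with $\psi(x)\le-A_1$; the other sign is symmetric. Let $\ell\in(0,\infty]$ be the distance from $x$ to $\{\psi\ge-A_0\}$, and put
\[
D_r(x)=\int_{x-r}^{x+r}d,\qquad v_k=\sup_{|y-x|\le k}|V'(y)| .
\]
Within distance $\ell$ of $x$ we have $\beta\chi\le\frac12$. Since $V'=J*m'$, \eqref{elem} gives $v_k\le\|J\|_{L^2}D_{k+1}^{1/2}+\frac12v_{k+1}$ whenever $k+1\le\ell$. With $n=\lfloor\ell\rfloor$, iteration yields
\begin{equation}\label{iter}
|V'(x)|\le\|J\|_{L^2}\sum_{k<n}2^{-k}D_{k+1}^{1/2}+2^{-n}\|J'\|_{L^1}.
\end{equation}

If $\ell<\infty$, we absorb the last term as follows. Say that $X=x+\ell$ satisfies $\psi(X)=-A_0$, and let $x_1$ be the last point of $[x,X]$ where $\psi=-A_1$. On $[x_1,X]$ we have $1+m\le2e^{-2A_0}=1/(4\beta)$. For $y\le x_1$ we have $J(X-y)\le J(x_1-y)$. Hence
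\[
V(X)-V(x_1)\le\int_{x_1}^\infty J(X-y)(1+m(y))\,dy\le1+\frac1{8\beta}.
\]
Therefore $h(X)-h(x_1)\ge A_1-A_0-\beta-\frac18\ge1$. Since $\chi\ge e^{-2A_1}$ on $[x_1,X]$, the Schwarz inequality gives
\[
1\le e^{A_1}\big((n+1)D_{n+1}\big)^{1/2}.
\]
Multiply the last term of \eqref{iter} by this bound. In all cases we obtain
\[
|V'(x)|\le Ce^{A_1}\sum_{k\ge0}2^{-k}(k+1)^{1/2}D_{k+1}(x)^{1/2}.
\]
The integral of $D_r(x)$ over $\ve^{-1}\Lambda$ is $2rD$. Minkowski's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{diss}
The constant $C_J$ can be chosen so that, under \eqref{cond}, $\E D\le C(\beta,m_\pm)$ for every $\ve\in(0,1]$ and every steady law.
\end{proposition}

\begin{proof}
It suffices to find a functional whose gradient $\xi$ has boundary values depending only on $\beta$ and $m_\pm$, and satisfies
\begin{equation}\label{lyap}
\int\chi h'\xi'\ge\tfrac12D .
\end{equation}
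Indeed, \eqref{bal} then gives $\E D\le-2\bar\jmath(\xi_+-\xi_-)$. Also $4\bar\jmath^{\,2}=(\E\int j)^2\le2\E D$. Hence $\E D\le2(\xi_+-\xi_-)^2$.

If $\beta\le1$, take $\xi=\psi$. The symmetric operator $T=\beta\sqrt\chi K\sqrt\chi$ has norm at most one. With $v=m'/\sqrt\chi$,
\[
D=\|(I-T)v\|^2\le2\langle v,(I-T)v\rangle=2Q,
\]
which is \eqref{lyap}.

Let $\beta>1$. The idea is to switch off the interaction at the reservoir densities. Put $A=A_1+B$, with $B>0$ to be chosen. Let $\gamma:\R\to[0,1]$ be smooth, even and nonincreasing on $[0,\infty)$, equal to $1$ on $[0,A]$ and to $0$ on $[A+1,\infty)$, with $|\gamma'|\le2$. Define
\begin{gather*}
g(m)=\int_0^m\gamma(\artanh r)\,dr,\qquad\tilde V=J_\ve*g(m),\\
\Psi(m)=\int\big[s(m)+\beta|m-g(m)|\big]-\frac\beta2\langle g(m),\tilde V\rangle .
\end{gather*}
Writing $\gamma$ for $\gamma(\psi)$, the gradient of $\Psi$ is
\[
\xi=\psi+\beta\sgn(\psi)(1-\gamma)-\beta\gamma\tilde V .
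\]
If $|\psi_\pm|\ge A+1$, its boundary values are the constants $\psi_\pm+\beta\sgn\psi_\pm$. Differentiating,
\[
\xi'=(1+\alpha)h'+\beta e,\qquad\alpha=\beta|\gamma'(\psi)|\big(1+\sgn(\psi)\tilde V\big),
\]
where
\[
e=(\alpha+1-\gamma)V'+\gamma K\big((1-\gamma)m'\big).
\]
Since $|\tilde V|\le1$, we have $0\le\alpha\le4\beta$. Both $\alpha$ and $1-\gamma$ vanish outside $Z=\{|\psi|\ge A\}$. On $Z$ we have $\chi\le\chi_A:=4e^{-2A}$ and, by \eqref{elem}, $m'^2\le2\chi_A(d+\beta^2V'^2)$. Using $\|K\|\le1$ and Lemma \ref{coer},
\begin{align*}
\int\chi e^2&\le50\beta^2\chi_A\int_ZV'^2+2\int_Zm'^2\\
&\le54\beta^2\chi_A\int_ZV'^2+4\chi_AD\le C_1^2\beta^2e^{-2B}D,
\end{align*}
with $C_1=C_1(J)\ge1$. As $\alpha\ge0$, the Schwarz inequality gives $\int\chi h'\xi'\ge(1-C_1\beta^2e^{-B})D$. Take $B=\log(2C_1\beta^2)$. Then \eqref{lyap} holds, and $A+1=\beta+\frac52\log\beta+C_J$ for a constant $C_J$ depending only on $J$.
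\end{proof}

\subsection{Equilibria on the line}

\begin{lemma}\label{rig}
Let $M:\R\to(-1,1)$ be continuous and satisfy $\artanh M=\beta J*M+h$, with $h$ constant. If $\beta\le1$, or if $\sup|M|>m_\beta$, then $M$ is constant.
\end{lemma}

\begin{proof}
The function $M$ is smooth, takes values in a compact subset of $(-1,1)$, and satisfies $W'(M)-h=\beta(J*M-M)$. For fixed $x$ put
\[
p(r)=M(x-r)-M(x),\qquad q(t)=M(x+t)-M(x).
\]
With $k=-J'$, which is nonnegative on $[0,\infty)$, define
\[
B(x)=\int_0^\infty\!\!\int_0^\infty k(r+t)\,p(r)q(t)\,dr\,dt .
\]
We have $\partial_xp=-\partial_rp-M'(x)$ and $\partial_xq=\partial_tq-M'(x)$. Since $p(0)=q(0)=0$, the terms with $\partial_rp$ and $\partial_tq$ cancel after integration by parts. Moreover $\iint k(r+t)(p+q)=J*M-M$. Thus $B'=-M'(J*M-M)$, and
\[
W(M)-hM+\beta B=:c\qquad\text{is constant.}
\]

Let $a=\inf M$ and $b=\sup M$. Along points where $M\to b$ we have $p,q\le o(1)$, so $\liminf B\ge0$ and $W(b)-hb\le c$. Along points where $M\to a$ we have $-o(1)\le p,q\le b-a$. There $pq\le\frac12(b-a)(p+q)+o(1)$, and $\beta(J*M-M)\to W'(a)-h\ge0$. Hence
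\[
W(b)-hb\le c\le W(a)-ha+\tfrac12(b-a)(W'(a)-h).
\]
It follows that $W(b)\le W(a)+(b-a)W'(a)$.

By the symmetry $(M,h)\mapsto(-M,-h)$ we may assume that $\beta\le1$ or $a<-m_\beta$. In both cases the tangent to $W$ at $a$ lies strictly below $W$ at all other points. So $b=a$.
\end{proof}

\section{Uphill diffusion}\label{sec4}

We prove Theorem \ref{th-up}. Here $\ve$ is fixed, constants may depend on it, and $\Delta=m_+-m_-$. By Proposition \ref{red} it suffices to prove the corresponding statements for steady laws.

\subsection{Proof of (a)}
If $\beta\le\beta_1$, then $I-\beta K\ge0$. So $Q>0$ for every nonconstant profile, and \eqref{ent} gives $\bar\jmath<0$. \qed

\subsection{Uniqueness of the steady law}
Fix $\beta''<\beta_2$. For $\beta\le\beta''$ there is $c>0$ such that
\begin{equation}\label{gap}
\langle v,(I-\beta K)v\rangle\ge c\|v\|^2\qquad\text{whenever }\int v=0 .
\end{equation}
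The reservoirs impose $\int m'=\Delta$. Applying \eqref{gap} to $m'-\Delta/2$ gives, with new constants,
\begin{equation}\label{gap2}
Q\ge\langle m',(I-\beta K)m'\rangle\ge c\|m'\|^2-C\Delta^2 .
\end{equation}

\begin{lemma}\label{uniq}
There are $a_0,C>0$ such that, for $\beta\le\beta''$ and $a=\max|m_\pm|\le a_0$, the steady law is unique. It is the Dirac mass at a time independent solution $\hat m$, and $\|\hat m'\|\le C|\Delta|$.
\end{lemma}

\begin{proof}
Let $a\le\frac12$, and let $b$ be the affine function with $b(\pm1)=\psi_\pm$. The relative entropy
\[
S(m)=\int\big[s(m)-bm+\log\cosh b\big]
\]
is comparable to $\|m-\tanh b\|^2$. By the Poincar\'e inequality, $S\le C(\|m'\|^2+\Delta^2)$. We have $|b'|\le C|\Delta|$ and $|\int j|\le C\|m'\|$. So along a solution, by \eqref{gap2},
\begin{equation}\label{dS}
\frac{dS}{dt}=-Q-b'\int j\le-\frac c2\|m'\|^2+C\Delta^2\le-c'S+C'\Delta^2 .
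\end{equation}
Since $S$ is bounded, stationarity forces $S\le C\Delta^2$ almost surely. Hence $\|m\|\le Ca$ almost surely under every steady law.

Take two independent stationary processes of solutions, $m_t$ and $\tilde m_t$. Their difference $v$ vanishes at $\pm1$, so $\int v'=0$, and
\[
\frac12\frac d{dt}\|v\|^2=-\langle v',(I-\beta K)v'\rangle-\beta\int v'\big[m^2Kv'+(m+\tilde m)\,v\,K\tilde m'\big].
\]
We have $\|Kv'\|_\infty+\|v\|_\infty\le C\|v'\|$ and $\|K\tilde m'\|_\infty\le C$. By \eqref{gap}, the right side is at most $-(c-C\|m\|-C\|\tilde m\|)\|v'\|^2$. If $a_0$ is small, $\|v\|$ therefore decays exponentially. By stationarity $v=0$ almost surely, and by independence both processes equal one deterministic profile $\hat m$. A steady law exists by Proposition \ref{red}. The bound on $\hat m'$ follows from \eqref{dS}, whose left side vanishes at $\hat m$.
\end{proof}

\subsection{Proof of (b)}
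Let $\beta_1<\beta<\beta_2$, and consider the quadratic form of $I-\beta K$. It is negative at $e_1$. By \eqref{gap} it cannot be nonpositive on a two dimensional space, because such a space contains a nonzero function of mean zero. A null vector of $I-\beta K$ would span such a space together with $e_1$. So $I-\beta K$ is invertible.

Put $w=(I-\beta K)^{-1}1$. Then
\[
R(\beta)=\int w=\langle w,(I-\beta K)w\rangle,
\]
and $w$ is orthogonal, for the form, to all functions of mean zero. If $R(\beta)=0$, then $w$ contradicts \eqref{gap}. If $R(\beta)>0$, the form is nonnegative on all of $L^2$, which is false at $e_1$. Therefore $R(\beta)<0$.

Every time independent solution defines a steady law. So Lemma \ref{uniq} and Proposition \ref{red} give the uniqueness and the convergence claimed in (b). The current of $\hat m$ is the constant
\[
\bar\jmath=-(I-\beta K)\hat m'-\beta\hat m^2K\hat m' .
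\]
Taking the scalar product with $w$,
\[
\bar\jmath\,R(\beta)=-\Delta-\beta\langle w,\hat m^2K\hat m'\rangle .
\]
By Lemma \ref{uniq}, $\|\hat m'\|\le C|\Delta|$ and hence $\|\hat m\|_\infty\le Ca$. The last term is thus at most $Ca^2|\Delta|$ in absolute value. \qed

\subsection{Proof of (c)}
Fix $\beta''\in(\beta_1,\beta_2)$, and take $a_0$ from Lemma \ref{uniq}.

\emph{Equilibria.} On odd functions, the top eigenvalue of $\jn$ is the simple eigenvalue $\lambda_1$, with eigenfunction $f(u)=\sin(\pi u/2)$. A nonzero odd solution of $m=\tanh(\beta\jn\star m)$ satisfies
\[
\|m\|^2<\langle m,\artanh m\rangle\le\beta\lambda_1\|m\|^2 .
\]
So there is none at $\beta=\beta_1$, and by compactness all odd solutions tend uniformly to $0$ as $\beta\downarrow\beta_1$. By the theorem on bifurcation from a simple eigenvalue \cite{CR}, the nonzero odd solutions near $(\beta_1,0)$ form a smooth curve. Expanding $\artanh m=m+m^3/3+\cdots$, it is
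\[
m=\tau f+O(\tau^2),\qquad\beta=\beta_1+\kappa\tau^2+O(\tau^3),\qquad\kappa=\frac{\int f^4}{3\lambda_1\int f^2}>0 .
\]
Hence, for $\beta$ slightly above $\beta_1$, the nonzero odd solutions are $\pm m^*$, with $0<m^*(1)<a_0$.

\emph{The case $m_+\ge a_0$.} By \eqref{gap2}, $\langle m',(I-\beta K)m'\rangle$ can be negative only if $\|m'\|\le C$. It is therefore always at least $-C^2(\beta/\beta_1-1)$. On the other hand,
\[
\int m^2m'^2\ge\frac12\Big(\int|mm'|\Big)^2\ge\frac{a_0^4}2 .
\]
For $\beta$ close to $\beta_1$ we get $Q>0$, and \eqref{ent} gives $\bar\jmath<0$ for every steady law.

\emph{The case $m_+\le a_0$.} The solution $\hat m$ is unique, so it is odd. Its current $\bar\jmath$ is continuous in $m_+$, by uniqueness and because time independent solutions are bounded in $C^2$. If $\bar\jmath=0$, then $h$ is constant and odd, hence zero. In that case $\hat m=m^*$ and $m_+=m^*(1)$. Conversely, if $m_+=m^*(1)$, uniqueness gives $\hat m=m^*$ and $\bar\jmath=0$. Finally, $\bar\jmath>0$ for small $m_+$ by (b), and $\bar\jmath<0$ at $m_+=a_0$. This determines the sign on both sides of $m^*(1)$. \qed

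\begin{remark}\label{unif}
For $\ve=1$ and the uniform kernel, $K$ vanishes on odd functions, and $Kv(u)=\int_0^{1-|u|}v$ for even $v$. Then $w$ is a multiple of $\cos(\beta|u|+\pi/4-\beta/2)$. This gives $1/R(\beta)=\frac\beta4(\cot\frac\beta2-1)$, $\beta_1=\pi/2$ and $\beta_2=2\pi$. The operator $K$ depends continuously on $J\in L^1$, so these values are approached by smooth kernels.
\end{remark}

\section{Hydrostatic limit and Fick's law}\label{sec5}

\subsection{The steps to prove Theorem \ref{th-fick}}
The main statement of this section holds for all stable reservoirs.

\begin{theorem}\label{th-cond}
Assume that $\beta\le1$ or $|m_\pm|>m_\beta$. Let $\ve_n\to0$, and let $P_n$ be steady laws at range $\ve_n$ whose mean dissipations $\E D$ are bounded. Then $\|\Phi(m)-\bar U\|_\infty\to0$ in $P_n$-probability, and $\bar\jmath(P_n)\to-\frac12[\Phi(m_+)-\Phi(m_-)]$.
\end{theorem}

Theorem \ref{th-fick} follows. If it failed, Proposition \ref{red} would give $\ve_n\to0$ and steady laws $P_n$ violating one of its two conclusions. Their mean dissipations are bounded by Proposition \ref{diss}. Uniform convergence of $\Phi(m)$ to $\bar U$ implies $m\to\bar m$ in $L^1$, so this contradicts Theorem \ref{th-cond}.

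To prove Theorem \ref{th-cond} we may assume $m_-\le m_+$ and pass to subsequences. Quantities at range $\ve_n$ carry the index $n$. The triples $(m_n,j_n,D_n)$ are tight in $H^{-1}\times H^{-1}\times\R$, where $H^{-1}$ is the dual of $H^1_0(\Lambda)$. By Skorohod's theorem we may assume that they converge almost surely. Then, almost surely,
\begin{equation}\label{conv}
\sup_nD_n<\infty,\qquad m_n\rightharpoonup m,\qquad j_n\rightharpoonup j\quad\text{weakly in }L^2 .
\end{equation}
From now on $m$ and $j$ denote these limits. We may also assume $\bar\jmath(P_n)\to\bar\jmath$. Since $\E\|j_n\|^2$ is bounded, $\E\|j\|^2<\infty$ and $\E\int j=2\bar\jmath$. Set
\[
U=\Phi(m),\qquad O=\{U\ne0,\ \Phi(m_-)<U<\Phi(m_+)\},\qquad\chi_*=1-m^2\one_O .
\]
The proof has three steps. The first is deterministic.

\begin{lemma}[Compactness]\label{comp}
Under \eqref{conv}, $U$ belongs to $H^1(\Lambda)$, $\Phi(m_n)\to U$ uniformly, and $U'=-j\one_{\{U\ne0\}}$. For continuous $\zeta\ge0$,
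\[
\liminf_n\int\zeta d_n\ge\int\zeta\,\frac{j^2}{\chi_*} .
\]
\end{lemma}

\begin{lemma}[Free energy balance]\label{free}
$\displaystyle\E\int\frac{j^2}{\chi_*}\le-\bar\jmath\,(h_+-h_-)$.
\end{lemma}

\begin{lemma}[Macroscopic balance]\label{chain}
For every nondecreasing Lipschitz function $\Gamma$,
\[
\E\int j\,\Gamma(U)'=\bar\jmath\,\big[\Gamma(\Phi(m_+))-\Gamma(\Phi(m_-))\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th-cond}]
Choose $\Gamma$ continuous, constant on each side of the interval $[\Phi(m_-),\Phi(m_+)]$, and such that $\Gamma(\Phi(r))=W'(r)$ for $r\in[m_-,m_+]$ with $|r|\ge m_\beta$. This is consistent because $W'(\pm m_\beta)=0$. Since $\Gamma'(\Phi(r))=1/(1-r^2)$ for such $r$, the function $\Gamma$ is nondecreasing and Lipschitz, and $\Gamma(U)'=-\one_O\,j/\chi_*$. Lemmas \ref{chain} and \ref{free} give
\[
\E\int_O\frac{j^2}{\chi_*}=-\bar\jmath\,(h_+-h_-)\ge\E\int\frac{j^2}{\chi_*}.
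\]
So $j=0$ outside $O$. By Lemma \ref{comp}, $j=-U'$ on all of $\Lambda$. Integrating,
\[
2\bar\jmath=\Phi(m_-)-\Phi(m_+).
\]
Lemma \ref{chain} with $\Gamma$ the identity now gives $\E\int j^2=2\bar\jmath^{\,2}$, that is, $\E\int(j-\bar\jmath)^2=0$. Hence $U=\bar U$ almost surely.
\end{proof}

\subsection{Proof of Lemma \ref{comp}}
\emph{Step 1: local flatness.} Let
\[
\omega_n(u)=\sup_{|v-u|\le\ve_n}|m_n(v)-m_n(u)| .
\]
We claim that
\begin{equation}\label{flat}
\omega_n(u_n)\to0\qquad\text{if }\beta\le1\text{ or }\liminf_n|m_n(u_n)|>m_\beta .
\end{equation}
Put $M_n(x)=m_n(u_n+\ve_nx)$. By \eqref{elem}, the function $M_n'-\beta(1-M_n^2)J'*M_n$ has squared $L^2$ norm $O(\ve_nD_n)$ on every bounded interval. So $(M_n)$ is equicontinuous, and each locally uniform limit solves $M'=\beta(1-M^2)(J*M)'$. By uniqueness for ordinary differential equations, either $M\equiv\pm1$, or $|M|<1$ and $\artanh M-\beta J*M$ is constant. By Lemma \ref{rig}, $M$ is constant. This proves \eqref{flat}.

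\emph{Step 2: the stable region.} For $r>0$ let $\mathsf m(r)\in(m_\beta,1)$ solve $W'(\mathsf m(r))=r$, and put $\Theta(r)=\Phi(\mathsf m(r))$. The function $\mathsf m$ is uniformly continuous, and $\Theta'=1-\mathsf m^2$. Fix $\delta>0$ and let $O_n=\{\Phi(m_n)>\delta\}$. In this step $o(1)$ is uniform on the closure of $O_n$.

By \eqref{flat}, $V_n-m_n=o(1)$, so $h_n=W'(m_n)+o(1)$. Hence $h_n>0$ for large $n$, and
\[
\mathsf m(h_n)=m_n+o(1),\qquad\Theta(h_n)=\Phi(m_n)+o(1).
\]
Moreover $\artanh\mathsf m(h_n)-\psi_n=\beta(\mathsf m(h_n)-V_n)=o(1)$. As $\log\cosh$ is Lipschitz, this gives $1-\mathsf m(h_n)^2=(1+o(1))\chi_n$.

For large $n$, the function $U_n^\delta=(\Theta(h_n)-2\delta)^+\one_{O_n}$ vanishes near the boundary of $O_n$ relative to $[-1,1]$. It is therefore Lipschitz, and on $[-1,1]$
\[
U_n^\delta=(\Phi(m_n)-2\delta)^++o(1),\qquad(U_n^\delta)'=-(1+o(1))\,j_n\one_{\{U_n^\delta>0\}} .
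\]
Thus $\limsup_n\|U^\delta_n\|_{H^1}$ is bounded uniformly in $\delta$. It follows that a subsequence of $\Phi(m_n)^+$ converges uniformly to a function in $H^1$, whose derivative equals $-j$ where the function is positive. The negative part is treated in the same way.

\emph{Step 3: identification.} Along a subsequence we have obtained $\Phi(m_n)\to\tilde U\in H^1$ uniformly, with $\tilde U'=-j\one_{\{\tilde U\ne0\}}$. Where $\tilde U\ne0$, $m_n$ converges pointwise to $\Phi^{-1}(\tilde U)$. Where $\tilde U=0$, we have $\limsup|m_n|\le m_\beta$, so $|m|\le m_\beta$ almost everywhere. Hence $\tilde U=\Phi(m)$, and the whole sequence converges.

Finally, $\limsup\chi_n\le\chi_*$ pointwise. Integrate the inequality $d_n\ge2j_nf-\chi_nf^2$, with $f=j/\chi_*$, against $\zeta$. Letting $n\to\infty$ gives the last assertion. \qed

\subsection{Proof of Lemma \ref{free}}
We localize the free energy away from the reservoirs. Let $0<\delta<1$ and $\zeta\in C_c^\infty(\Lambda)$, with $0\le\zeta\le1$, $|\zeta'|\le2/\delta$, and $\zeta=1$ outside $I_\delta=\{1-\delta<|u|<1\}$. For large $n$, the functional $\int\zeta\,[s(m_n)-\frac\beta2m_nV_n]$ has gradient
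\[
\zeta h_n-\frac\beta2c_n,\qquad c_n=J_{\ve_n}*(\zeta m_n)-\zeta V_n,
\]
which vanishes near $\pm1$. Let $h^0(u)=h_\pm$ for $\pm u>0$. Then $\E\int j_n\zeta'h^0=-\bar\jmath(P_n)(h_+-h_-)$, and \eqref{bal} gives
\begin{equation}\label{loc}
\E\int\zeta d_n+\bar\jmath(P_n)(h_+-h_-)=\E\int j_n\Big[\zeta'(h_n-h^0)-\frac\beta2c_n'\Big].
\end{equation}
A direct computation shows that
\begin{align*}
c_n'(u)={}&\int_\R J_{\ve_n}'(u-v)[\zeta(v)-\zeta(u)][m_n(v)-m_n(u)]\,dv\\
&+m_n(u)\,(J_{\ve_n}*\zeta')(u)-\zeta'(u)V_n(u).
\end{align*}
Since $\int_\R|zJ'(z)|\,dz=1$, we get $|c_n'|\le2|\zeta'|\omega_n+3\ve_n\|\zeta''\|_\infty$. By the Schwarz inequality and the bound on $\E D_n$, the square of the right side of \eqref{loc} is at most
\begin{equation}\label{err}
\frac C{\delta^2}\,\E\int_{I_\delta}\big[\chi_n(h_n-h^0)^2+\omega_n^2\big]+o(1).
\end{equation}
The integrand is bounded by a constant, by \eqref{elem}.

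We claim that at each point with $\pm u>0$ its upper limit is at most $C(U(u)-\Phi(m_\pm))^2$. If $\beta>1$ and $U(u)=0$, this holds because $\Phi(m_\pm)\ne0$. Otherwise \eqref{flat} applies, and the integrand converges to $(1-m^2)(W'(m)-h_\pm)^2$, read as $0$ if $|m|=1$. This is a bounded function of $m$. Near $m_\pm$ we have $\Phi'=(1-m^2)W''\ge0$, so the function is at most $C(\Phi(m)-\Phi(m_\pm))^2$ there. Away from $m_\pm$, the quantity $|\Phi(m)-\Phi(m_\pm)|$ is bounded below. The claim follows.

Since $U(\pm1)=\Phi(m_\pm)$, the reverse Fatou lemma and the Poincar\'e inequality bound the upper limit of \eqref{err} by $C\,\E\int_{I_\delta}U'^2$. This tends to zero with $\delta$. On the left side of \eqref{loc} we use Lemma \ref{comp} and Fatou's lemma, and then let $\delta\to0$. \qed

\subsection{Proof of Lemma \ref{chain}}
We cannot use \eqref{bal} with $\xi=\Gamma(\Phi(m_n))$, since we have no bound on these functions in $H^1$ that is uniform in $n$. We use instead the Moreau--Yosida regularization in $H^{-1}$, as in the theory of monotone operators \cite{Br}.

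Let $\theta=\Gamma\circ\Phi$, let $F$ be a primitive of $\theta$ on $[-1,1]$, and put $F^*(r)=\max_{|z|\le1}(rz-F(z))$. For each $z\in[-1,1]$, the function $r\mapsto rz-F^*(r)$ has the unique maximizer $\theta(z)$ in the interval $[\theta(-1),\theta(1)]$. Let $\mathcal C$ be the set of $\xi\in H^1(\Lambda)$ with values in this interval and with $\xi(\pm1)=\theta(m_\pm)$. For $\lambda>0$ and $f:\Lambda\to[-1,1]$ define
\[
\Psi_\lambda(f)=\max_{\xi\in\mathcal C}\Big\{\int\big[\xi f-F^*(\xi)\big]-\frac\lambda2\|\xi'\|^2\Big\}.
\]
The maximizer $\xi_\lambda[f]$ is unique and is bounded in $H^1$ uniformly in $f$. Strong concavity gives
\[
\lambda\|\xi_\lambda[f]'-\xi_\lambda[\tilde f]'\|^2\le\langle\xi_\lambda[f]-\xi_\lambda[\tilde f],f-\tilde f\rangle .
\]
So $f\mapsto\xi_\lambda[f]$ is Lipschitz from $H^{-1}$ to $H^1$. The increment $\Psi_\lambda(\tilde f)-\Psi_\lambda(f)$ lies between $\langle\xi_\lambda[f],\tilde f-f\rangle$ and $\langle\xi_\lambda[\tilde f],\tilde f-f\rangle$. Hence $\xi_\lambda$ is the gradient of $\Psi_\lambda$, and \eqref{bal} applies under $P_n$.

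As $n\to\infty$, $\xi_\lambda[m_n]\to\xi_\lambda[m]$ strongly in $H^1$, while $j_n\rightharpoonup j$ and $\E\|j_n\|^2$ is bounded. Therefore
\begin{equation}\label{yos}
\E\int j\,\xi_\lambda[m]'=\bar\jmath\,[\theta(m_+)-\theta(m_-)] .
\end{equation}

By Lemma \ref{comp}, $\xi_0=\theta(m)=\Gamma(U)$ belongs to $\mathcal C$. It is the unique maximizer of the unpenalized functional $\int[\xi m-F^*(\xi)]$. Comparing $\xi_\lambda[m]$ with $\xi_0$ shows two things. First, $\|\xi_\lambda[m]'\|\le\|\xi_0'\|$. Second, $\xi_\lambda[m]$ maximizes the unpenalized functional up to $\frac\lambda2\|\xi_0'\|^2$. Consequently, as $\lambda\to0$, $\xi_\lambda[m]\to\xi_0$ weakly in $H^1$, and then strongly. Since $\|\xi_0'\|\le C\|j\|$, dominated convergence in \eqref{yos} concludes the proof. \qed

\section{Appendix}

\begin{lemma}\label{reg}
Fix $\beta$, $\ve$ and $m_\pm$. Weak solutions of \eqref{pde} with values in $[-1,1]$ are classical for $t>0$, up to the boundary. There is a set of profiles, compact in $C^2([-1,1])$, which contains $m_t$ for all such solutions and all $t\ge1$.
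\end{lemma}

\begin{proof}
A weak solution solves the heat equation with constant Dirichlet data and source $-f'$, where $f=\beta(1-m^2)V'$. All space derivatives of $V$ are bounded independently of the solution, so $f$ is bounded. Duhamel's formula gives a H\"older bound on $m$ for $t\ge\tau>0$. Then $V$ and its space derivatives are H\"older continuous in time. The linear Schauder estimates \cite[Chapters III and IV]{LSU}, first in divergence form and then in nondivergence form, bound $m$ in $C^{1+\alpha/2,\,2+\alpha}$ for $t\ge2\tau$, uniformly over solutions.

The functions $1\mp m$ are nonnegative solutions of linear parabolic equations with bounded coefficients and positive lateral data. By the strong maximum principle, $|m|<1$. The same argument applies to limits of time shifts of solutions. So the closure of $\{m_t:t\ge1\}$, taken over all solutions, consists of profiles.
\end{proof}

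\end{document}
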